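\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tave}{T_{\mathrm{ave}}}
\newcommand{\xave}{x_{\mathrm{ave}}}

\begin{document}
\title{Exact Distributed Consensus in Order-Optimal Time\\ in Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a wireless network with $n$ nodes and transmission range $r$, the
lifted Markov chains of Li, Zhang and Dai compute the average to accuracy
$\epsilon$ in $O(r^{-1}\log(\epsilon^{-1}))$ iterations. Whether the
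dependence on $\epsilon$ is necessary was left open. In this paper, we
show that it can be removed entirely, and that lifting is not needed. For
every fixed $\delta>0$ and $\pi nr^2\geq(1+\delta)\log n$, with high
probability the geometric random graph supports a single doubly stochastic
matrix whose iteration gives every node the \emph{exact} average after
$O(r^{-1})$ steps. Each node stores one value, and the weights never
change. The time is optimal up to a constant factor, and the condition on
$r$ matches the connectivity threshold. For a range larger by a constant
factor, we also give a fully distributed algorithm with closed-form
weights, which uses coarse locations and is exact after at most
$3\sqrt2\,r^{-1}+1$ steps. Finally, we show that translation-invariant
chains on a torus with a bounded number of states per node cannot avoid
the factor $\log(\epsilon^{-1})$.
\end{abstract}

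\section{Introduction}
Many tasks in distributed estimation, control and optimization reduce to
computing the average of values held by the nodes of a network. The
simplest method is a linear iteration with fixed weights \cite{Xiao}, in
which each node repeatedly replaces its value by a convex combination of
nearby values. It needs no round counter and no record of past values, and
it recovers from any state without a restart. Its running time is governed
by the mixing time of the Markov chain defined by the weights.

Reversible chains are diffusive, and on a wireless network with
transmission range $r$ their time scale is $r^{-2}$ \cite{Boyd}.
Nonreversible chains on a lifted state space can be much faster
\cite{Diaconis,Chen}. Building on this, Li, Zhang and Dai \cite{LADA}
proposed the Location-Aided Distributed Averaging (LADA) algorithm. It
keeps four pairs of values at each node, and their main theorem gives an
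$\epsilon$-averaging time of $O(r^{-1}\log(\epsilon^{-1}))$, with an
analysis that assumes $\pi nr^2>16\log n$. They asked
\cite[Sec.~V-D]{LADA} whether this is optimal for $\epsilon=O(1/n)$, and
whether the lower bound $\Omega(r^{-1})$ can be raised. Later accelerated
iterations retain the factor $\log(\epsilon^{-1})$. The exact methods known
to us for such networks use time-varying weights, stored histories, or a
large lifted chain with a prescribed initialization (see Section VI).

We answer both questions in the negative. Our main result,
Theorem~\ref{main}, states that when $\pi nr^2\geq(1+\delta)\log n$, with
high probability there is a doubly stochastic matrix $\bP$, supported on
the links of the network, such that
\[
\bP^{\tau}=\tfrac1n\one\one^T\qquad\text{for some }\tau=O(r^{-1}).
\]
The optimal averaging time is therefore $\Theta(r^{-1})$, uniformly over
$0\leq\epsilon\leq1/2$. It is attained with one value per node, down to
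the connectivity threshold.

The weights of this matrix are computed once from the whole network, and
the constant in our bound is large. We therefore also present an explicit
algorithm for $r\geq\sqrt{20\log n/n}$, which has a small constant and
needs no central coordination. In it, each node must know which cell of a
fixed tessellation it occupies, whereas LADA needs only the directions of
neighbors. We show that on a torus some dependence on position is
unavoidable if the number of states per node is bounded.

Section II states the problem. Section III introduces delay circuits, from
which our chains are built. Section IV gives the explicit algorithm.
Section V proves the main theorem and the lower bounds. Section VI
compares our results with earlier work, and Section VII concludes. Two
geometric lemmas are proved in the Appendix.

\section{Problem Formulation and Preliminaries}
\subsection{Problem Formulation}
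In the geometric random graph $G=G(n,r)$, $n$ nodes are placed
independently and uniformly in $[0,1]^2$, and two nodes are adjacent if
their distance is at most $r=r(n)\leq\sqrt2$. An event holds with high
probability (w.h.p.) if its probability tends to 1 as $n\to\infty$.
Logarithms are natural. For fixed $\delta>0$, the graph is w.h.p.\
disconnected if $\pi nr^2\leq(1-\delta)\log n$ \cite{Penrose}.

A matrix $\bP$ is $G$-conformant if $P_{uv}\neq0$ only when $u$ and $v$
are equal or adjacent. Let $\bx(t)$ be the vector of estimates after $t$
synchronous iterations, and $\xave$ the average of the entries of
$\bx(0)$. As in \cite{LADA}, arithmetic is exact and
\[
\Tave(\epsilon)=\sup_{\bx(0)\geq0}\inf\left\{t:
\|\bx(t)-\xave\one\|_1\leq\epsilon\|\bx(0)\|_1\right\}.
\]
We allow $\epsilon=0$, and note that $\Tave(\epsilon)\leq\Tave(0)$.

\subsection{Markov Chain Preliminaries}
The mixing time $T_{\mathrm{mix}}(\bP,\epsilon)$ is the least $t$ for
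which every row of $\bP^t$ is within total variation distance $\epsilon$
of the stationary distribution. Let $\bU_M$ be the $M\times M$ matrix with
all entries $1/M$. If $\mathbf{X}$ is doubly stochastic, then
$\mathbf{X}\bU_M=\bU_M\mathbf{X}=\bU_M$.

On positions $1,\dots,M$, let $\bS_i$ be the transition matrix that
exchanges $i$ and $i+1$ with probability $i/(i+1)$ and otherwise does
nothing. Put $\bH_m=\bS_1\bS_2\cdots\bS_{m-1}$. The following is the
one-particle case of a known perfect shuffle; see Angel and Holroyd
\cite{Angel}.

\begin{lem}\label{shuffle}
$\bH_M\bH_{M-1}\cdots\bH_2=\bU_M$.
\end{lem}
\begin{IEEEproof}
Under $\bH_M$, a particle at any position $x$ ends at $M$ with probability
$\frac1x\prod_{i=x}^{M-1}\frac{i}{i+1}=\frac1M$. The other factors fix
$M$, and by induction they make a particle in $\{1,\dots,M-1\}$ uniform on
that set.
\end{IEEEproof}

\section{Distributed Consensus Via Delay Circuits}
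A \emph{circuit} is a finite directed multigraph whose vertices are called
\emph{gates} and whose edges are called \emph{lanes}. Each gate has two
incoming lanes, two outgoing lanes, and a $2\times2$ doubly stochastic
matrix. Each lane has an integer \emph{delay} $d\geq0$ and carries $d$
\emph{registers} in series. A token spends one time slot in each register
of its lane. It crosses a gate instantly, choosing the next lane according
to the matrix of the gate. The registers it visits form a Markov chain,
the \emph{chain of the circuit}. In Section V, each register will be one
node of the network.

Part b) of the next lemma is the retiming operation of Leiserson and Saxe
\cite{Leiserson}.

\begin{lem}\label{retime}
a) The chain of a circuit is well defined and doubly stochastic.

b) Let $h$ be an integer function on the gates. Add $h(g')-h(g)$ to the
delay of every lane from $g$ to $g'$, and suppose that all delays remain
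nonnegative. Then the number of registers is unchanged, and the duration
of every trajectory from a gate $g$ to a gate $g'$ changes by
$h(g')-h(g)$.
\end{lem}
\begin{IEEEproof}
a) Put an auxiliary state on each lane of delay 0. The resulting finite
chain is doubly stochastic, so all its states are recurrent. The chain of
the circuit is this chain observed only at registers, and the restriction
of the counting measure remains invariant.

b) Each gate has as many incoming as outgoing lanes, so the changes sum to
zero. Along a trajectory they telescope.
\end{IEEEproof}

We use two building blocks. A \emph{mixer} of width $M$ realizes the
product in Lemma~\ref{shuffle}. The factor $\bS_i$ of $\bH_{M-s}$ becomes
a gate with coordinates $(a,b)=(M-1-s-i,\,s)$. Successive gates acting on
the same position are joined by a lane of delay 0. Position $x$ is given
input and output number $M+1-x$. Then:
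\begin{itemize}
\item A token entering by any input leaves by a uniformly random output.
\item We have $0\leq a,b\leq M-2$, and along an internal lane $(a,b)$
changes by $(-1,0)$, $(0,1)$ or $(-1,1)$.
\item Input $l$ enters at $(\min\{l-1,M-2\},0)$, and output $l$ leaves
from $(0,\min\{l-1,M-2\})$.
\end{itemize}

A \emph{splitter} of type $(s,t,\theta)$, with integers $s,t\geq0$ and
$\theta\in[0,1]$, consists of two gates. The first has all entries $1/2$,
and is joined to the second by two lanes of delays 0 and 1. The second has
outgoing lanes of delays $s$ and $t$, and sends a token from the lane of
delay 1 to the first of them with probability $\theta$. The
\emph{profiles} of the two outgoing lanes are
\begin{equation}\label{profile}
z^s(1-\theta+\theta z)\qquad\text{and}\qquad z^t(\theta+(1-\theta)z).
\end{equation}
Whichever input a token uses, the probability that it takes a given
outgoing lane and reaches its end after $u$ slots is half the coefficient
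of $z^u$ in the profile. The splitter and its outgoing lanes contain
$s+t+1$ registers, which is the derivative at $z=1$ of the sum of the two
profiles.

Splitters produce delay distributions with arbitrary real probabilities
from whole registers.

\begin{lem}\label{round}
Let $F(z)=\sum_{t=0}^{d}f_tz^t$ with $d\geq3$, $0\leq f_0\leq2$,
$f_t\geq8$ for $0<t<d$, and $f_d\geq0$. If $F(1)$ is an even integer and
$F'(1)$ is an integer, then $F$ is the sum of the profiles of $F(1)/2$
splitters.
\end{lem}
\begin{IEEEproof}
The profiles of type $(s,s+1,1-\beta)$ sum to
$z^s(\beta+2(1-\beta)z+\beta z^2)$. Subtract two such sums with $s=0$ and
$\beta=f_0/2$. Then, for $t=d,d-1,\dots,3$, subtract one with $s=t-2$ and
with $\beta$ equal to the fractional part of the current coefficient of
$z^t$. The top coefficient loses only its fractional part, and every
intermediate coefficient loses at most 5.

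The remainder $\sum c_tz^t$ thus has nonnegative coefficients, with
$c_0=0$ and $c_t$ an integer for $t\geq3$. Its value at 1 is an even
integer and its derivative at 1 is an integer. Hence $c_1+c_2$ and
$c_1+2c_2$ are integers, and so are $c_1$ and $c_2$. The remainder is
therefore a sum of pairs $z^s+z^t$ with $s,t\geq1$, and each pair is
realized by type $(s,t-1,0)$.
\end{IEEEproof}

\section{A Distributed Algorithm on a Grid of Cells}
When the range is a sufficient multiple of the connectivity threshold,
Lemma~\ref{shuffle} already leads to an explicit algorithm.

\subsection{Algorithm}
Fix an integer $q\geq1$, and divide the unit square into $k\times k$ equal
cells, where $k=\lceil(2q+1)\sqrt2/r\rceil$. On $\{1,\dots,k\}$ define
\[
\bQ=(\bS_1\bS_3\bS_5\cdots)(\bS_2\bS_4\bS_6\cdots),\qquad
\mathbf{W}=\bQ^q\otimes\bQ^q .
\]
The chain $\bQ$ is a persistent walk of the kind studied in
\cite{Diaconis}, with the parity of the position serving as the direction.
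Its probability of reversing between $i$ and $i+1$ is $1/(i+1)$, and so
depends on the position.

Let $c(v)\in\{1,\dots,k\}^2$ be the cell of node $v$, and $n_c$ the number
of nodes in cell $c$. Node $v$ starts with $y_v(0)=x_v(0)$ and $w_v(0)=1$,
and updates
\begin{equation}\label{update}
y_v(t+1)=\frac1{n_{c(v)}}\sum_u W_{c(u),c(v)}\,y_u(t),
\end{equation}
with the same rule for $w_v$. Its estimate is $x_v(t)=y_v(t)/w_v(t)$, as
in \cite{Kempe,LADA}. A weight in (\ref{update}) is nonzero only if the
two cells differ by at most $2q$ in each coordinate. The two nodes are
then within distance $(2q+1)\sqrt2/k\leq r$. Each node can thus compute
its weights from $k$, $q$, its own cell and the cells of its neighbors.

\subsection{Analysis}
\begin{lem}\label{path}
$\bQ^{k-1}=\bU_k$.
\end{lem}
\begin{IEEEproof}
Write $\bQ^{k-1}$ as $2k-2$ layers, where layer $t$ contains the factors
$\bS_i$ with $i\equiv t\pmod2$. Factors whose indices differ by at least 2
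commute. Call a factor early if $t<i$, and late if $t>2k-2-i$.

An early factor has $i\geq t+2$. A factor $\bS_{i'}$ in a layer $t'<t$
that is not early has $i'\leq t'\leq i-3$. Hence all early factors can be
moved to the left end. Symmetrically, all late factors can be moved to the
right end.

The remaining factors have $t=i+2s$ with $s\geq0$ and $i+s\leq k-1$.
Sorting them by $s$ and then by $i$ preserves the order of any two whose
indices differ by at most 1. Their product is therefore
$\bH_k\cdots\bH_2=\bU_k$, which absorbs the doubly stochastic factors on
both sides.
\end{IEEEproof}

\begin{thm}\label{explicit}
a) If $r\geq\sqrt{20\log n/n}$, the algorithm with $q=1$ has
$\Tave(0)\leq3\sqrt2\,r^{-1}+1$ w.h.p.

b) If $r\to0$ and $nr^2/\log n\to\infty$, then for a suitable $q$ it has
$\Tave(0)\leq(2+o(1))\operatorname{diam}(G)$ w.h.p.
\end{thm}
\begin{IEEEproof}
Suppose $k^2\leq n/\log n$. The probability that some cell is empty is at
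most $k^2e^{-n/k^2}\leq1/\log n$. When no cell is empty, the cell totals
of $y$ and of $w$ evolve according to $\mathbf{W}$. By Lemma~\ref{path},
for $t\geq\lceil(k-1)/q\rceil$,
\[
y_v(t)=\frac{n\xave}{k^2n_{c(v)}},\qquad w_v(t)=\frac{n}{k^2n_{c(v)}} .
\]
Thus $\Tave(0)\leq(2+1/q)\sqrt2\,r^{-1}+1$. In a), the condition on $k$
holds for large $n$. In b), it holds if $q\to\infty$ slowly enough.
Moreover $\operatorname{diam}(G)\geq(\sqrt2-o(1))r^{-1}$ w.h.p., because
there are nodes near two opposite corners.
\end{IEEEproof}

\section{Exact Averaging Down to the Connectivity Threshold}
Near the threshold, some cells of Section IV are empty. Even above it,
unequal cell sizes make the auxiliary variable $w$ necessary. We overcome
both difficulties with a circuit that has exactly $n$ registers. Most of
them lie on long lanes, which can be routed around empty regions and
stretched to cover every node.

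\subsection{Clustering}
Call two cliques of $G$ \emph{linked} if their union is a clique. A
\emph{walk} is a sequence of cliques in which consecutive terms are equal
or linked.

\begin{lem}\label{geometry}
For every $\delta>0$ there are $r_0>0$ and an integer $L$ with the
following property. Suppose $\pi nr^2\geq(1+\delta)\log n$ and
$r\leq r_0$. Then there is a power of two $k$, with $4\leq k\leq r^{-1}$,
such that w.h.p.\ the division of $[0,1]^2$ into $k\times k$ equal
\emph{squares} satisfies the following, where $\nu=n/k^2\geq\log n$.

a) Every square contains between $0.99\nu$ and $1.01\nu$ nodes.

b) The nodes are partitioned into cliques, called \emph{clusters}, each of
size at least $\nu/L$.

c) Every square $x$ has a cluster $C_x$ and a \emph{tour}, which is a walk
of at most $L$ clusters from $C_x$ to $C_x$. The tour visits every cluster
with a node in $x$, and visits $C_{x'}$ for every square $x'$ sharing a
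side with $x$. Each cluster occurs in at most $L$ tours.
\end{lem}

The proof is given in Appendix~\ref{appgeo}.

\subsection{Algorithm}
We first define the circuit without reference to the network. Its
parameters are an integer $J\geq2$ and a multiple $\mu\geq128$ of 4, with
$\mu4^J\leq n$. It has levels $0,\dots,J$, and level $j$ simulates a
geometric waiting time of mean $2^j$. Short waits are spent on lanes of
level $j$. Long waits are passed down to level $j-1$, which repeats its
own wait a geometric number of times.

Put $\mu_j=\mu$ for $j<J$ and $\mu_J=n/4^J$. For $0\leq j\leq J$ let
\[
\phi_j=\mu_j2^j,\qquad M_j=2\lceil\phi_j/2\rceil,\qquad
\lambda_j=1-2^{-j},\qquad R_j(z)=\frac{2^{-j}z}{1-\lambda_jz}.
\]
The excess $e_j=M_j-\phi_j$ is 0 for $j<J$, and $0\leq e_J<2$.

For $j\geq1$ let $\psi_j=\mu2^{j-2}=M_{j-1}/2$. Let $\ell_j$ be the
largest integer with $\lambda_j^{\ell_j}\geq\psi_j/\phi_j$. Since
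$\lambda_j^{2^j}\geq1/4\geq\psi_j/\phi_j$,
\begin{equation}\label{ell}
2^j\leq\ell_j\leq2^j\log(4\mu_j/\mu).
\end{equation}
By the choice of $\ell_j$, there is $\theta_j\in[0,1)$ such that
$D_j(z)=\psi_jz^{\ell_j}(1-\theta_j+\theta_jz)$ satisfies
$D_j(1/\lambda_j)=\phi_j$. Then
\begin{equation}\label{Fdef}
F_j(z)=\bigl(\phi_j-D_j(z)\bigr)R_j(z)
=\mu_j\sum_{t=1}^{\ell_j}\lambda_j^{t-1}z^t
+\frac{\mu\theta_j}{4\lambda_j}z^{\ell_j+1}
\end{equation}
is a polynomial with coefficients in $[0,\mu_j]$. From $R_j(1)=1$ and
$R_j'(1)=2^j$ we get
\begin{equation}\label{moments}
F_j(1)=\phi_j-\psi_j,\qquad
F_j'(1)+D_j'(1)=\mu_j4^j-\mu4^{j-1}\in\mathbb{Z}.
\end{equation}
For level 0, put $F_0(z)=\mu z$, $D_0=0$ and $\psi_0=0$.

\begin{lem}\label{level}
For each $j$ there are $M_j/2$ splitters whose outgoing lanes fall into
two classes. There are $\psi_j$ \emph{down lanes}, all with the same
profile and with profiles summing to $D_j$. The others are \emph{loop
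lanes}, and their profiles sum to $F_j+e_j$. Every splitter has a loop
lane.
\end{lem}
\begin{IEEEproof}
For $j=0$, take $\mu/2$ splitters of type $(1,0,0)$. For $j\geq1$, take
$\mu/2$ splitters of type $(\ell_j,t,\theta_j)$ for each
$t=1,\dots,2^{j-1}$. Their first lanes are the down lanes. Subtract the
profiles of their second lanes from $F_j+e_j$, and call the result $F$.

For $j=1$ we have $\ell_1=2$, $\theta_1=0$ and $F=\mu z$, which is treated
as for $j=0$. For $j\geq2$, the subtraction affects only the degrees
$1\leq t\leq2^{j-1}+1\leq\ell_j$, and removes at most $\mu/2$ from each.
As $\lambda_j^{2^{j-1}}\geq9/16$, these coefficients remain at least
$\mu/16\geq8$. The other coefficients of degrees $1,\dots,\ell_j$ are at
least $\mu_j\psi_j/\phi_j=\mu/4$. By (\ref{moments}), $F(1)=M_j-2\psi_j$
is even and $F'(1)$ is an integer. Lemma~\ref{round}, with $d=\ell_j+1$,
supplies the remaining splitters.
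\end{IEEEproof}

Number the splitters of level $j$ in nondecreasing order of the smallest
delay among their loop lanes. Give level $j$ a mixer of width $M_j$, and
connect the parts as follows.
\begin{enumerate}
\item Output $2l-1$ of mixer $j$ is joined to splitter $l$ of level $j$ by
a lane of delay 0. For $j=J$, so is output $2l$.
\item The loop lanes of level $j$, in the order of their splitters, enter
inputs $1,\dots,M_j-\psi_j$ of mixer $j$.
\item For $j<J$, the $\psi_{j+1}$ even outputs of mixer $j$ are joined to
the remaining inputs of mixer $j+1$ by \emph{up lanes} of delay 0.
\item For $j<J$, the $\psi_{j+1}$ down lanes of level $j+1$ enter the
splitters of level $j$, one each.
\end{enumerate}
Call this circuit $\mathcal{C}(n,J,\mu)$. By (\ref{moments}), its number
of registers is $\mu+\sum_{j=1}^J(\mu_j4^j-\mu4^{j-1})=n$. After a
retiming, we identify the registers with the nodes. If $\bP$ is the
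resulting chain, the algorithm is $\bx(t+1)=\bP^T\bx(t)$.

\subsection{Analysis}
\begin{lem}\label{exact}
Retime $\mathcal{C}(n,J,\mu)$ as in Lemma~\ref{retime}, with $|h|\leq H$.
Its chain satisfies $\bP^\tau=\bU_n$ for some $\tau=O(\ell_J+H)$, with an
absolute implied constant.
\end{lem}
\begin{IEEEproof}
We first work before retiming. Say that a token is \emph{launched} at
level $j$ when it enters a splitter of that level chosen uniformly and
independently of the elapsed time. A launched token reaches mixer $j$ by a
loop lane with generating function $(F_j+e_j)/M_j$. It takes a down lane
with generating function $D_j/M_j$, and is then launched at level $j-1$,
because all down lanes have the same profile. A token that passes through
mixer $j<J$ is launched at level $j$ or enters mixer $j+1$, each with
probability $1/2$.

We claim that the time from a launch at level $j$ to the next entry into
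mixer $j$ has generating function $(e_j+\phi_jR_j)/M_j$, which equals
$R_j$ for $j<J$. For $j=0$ this is $z$. If the claim holds for $j-1$, the
time from a launch at level $j-1$ to the next entry into mixer $j$ has
generating function
\[
\sum_{m\geq1}(R_{j-1}/2)^m=\frac{R_{j-1}}{2-R_{j-1}}=R_j .
\]
The claim for $j$ follows, since $F_j+D_jR_j=\phi_jR_j$ by (\ref{Fdef}).

Let $A_{ij}(z)$ be the generating function of the time from a passage
through mixer $i$ to the next passage through a mixer, on the event that
the latter is mixer $j$. Between two passages a token only descends
through the levels. By (\ref{ell}), row $i$ of $\bA(z)$ therefore consists
of polynomials of degree $O(2^i)$ for $i<J$, and $O(\ell_J)$ for $i=J$.
So all cofactors of $\bI-\bA$ have degree $O(\ell_J)$.

Apply Gaussian elimination to $\bI-\bA$ in the order $0,\dots,J$. Pivot
$j$ is 1 minus the generating function of a first return to mixer $j$
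through lower mixers only. By the claim, the pivots are
\[
1-\frac{R_j}{2}=\frac{1-\lambda_{j+1}z}{1-\lambda_jz}\quad(j<J),\qquad
1-\frac{e_J+\phi_JR_J}{M_J}=\frac{\phi_J}{M_J}\cdot\frac{1-z}{1-\lambda_Jz}.
\]
Since $\lambda_0=0$, their product telescopes:
\begin{equation}\label{det}
\det(\bI-\bA(z))=\frac{\phi_J}{M_J}(1-z).
\end{equation}
Hence the entries of $(1-z)(\bI-\bA)^{-1}$ are polynomials of degree
$O(\ell_J)$.

For lanes $f,f'$, let $\Gamma_{ff'}(z)$ be the sum of probability times
$z^{\text{duration}}$ over all trajectories from the end of $f$ to the
start of $f'$. There are finitely many trajectories with no complete
passage through a mixer, and each has duration $O(\ell_J)$. Split every
other trajectory at its first and last complete passages. This gives
\[
\Gamma_{ff'}=p+\sum_{i,j}p_i\,\bigl[(\bI-\bA)^{-1}\bigr]_{ij}\,\tilde p_j ,
\]
where $p,p_i,\tilde p_j$ are polynomials of degree $O(\ell_J)$. Thus
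$(1-z)\Gamma_{ff'}$ is a polynomial of degree $O(\ell_J)$.

Now retime, and take registers $u$ on $f$ and $v$ on $f'$. All new delays
are $O(\ell_J+H)$. By Lemma~\ref{retime} b), $\sum_tP^t(u,v)z^t$ equals
$z^c\Gamma_{ff'}(z)$ for an integer $c$ with $|c|=O(\ell_J+H)$, plus one
monomial of degree $O(\ell_J+H)$ if $v$ is $u$ or follows it on the same
lane. Multiplying this series by $1-z$ gives a polynomial of degree
$O(\ell_J+H)$. Hence $\bP^{\tau+1}=\bP^\tau$ for some $\tau=O(\ell_J+H)$,
and every row of $\bP^\tau$ is stationary.

Finally, from every register the token can pass through mixer $J$, after
which its law does not depend on the past. Any two registers thus lead to
a common register. As $\bP$ is doubly stochastic, all states are
recurrent, so $\bP$ is irreducible and its only stationary distribution is
uniform.
\end{IEEEproof}

\begin{lem}\label{embed}
Suppose $k\geq4$ is a power of two, conclusions a)--c) of
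Lemma~\ref{geometry} hold, and $\nu$ is sufficiently large in terms of
$L$. Then there are parameters $J,\mu$, a retiming $h$ of
$\mathcal{C}(n,J,\mu)$, and a bijection between registers and nodes under
which the chain is $G$-conformant. Moreover, $\ell_J+\max|h|=O(k)$, with a
constant depending only on $L$.
\end{lem}

The proof is given in Appendix~\ref{appembed}. Each mixer is spread over a
block of squares, and retiming lends it the time needed to cross that
block. Only a small fraction of the nodes is needed to route the lanes.
The remaining nodes are then absorbed into the long lanes by a matching
argument.

\begin{thm}\label{main}
For every $\delta>0$ there is a constant $c_\delta$ such that, if
$\pi nr^2\geq(1+\delta)\log n$, then w.h.p.\ there is a
$G(n,r)$-conformant doubly stochastic $n\times n$ matrix $\bP$ with
\[
\bP^t=\tfrac1n\one\one^T\qquad\text{for all }t\geq c_\delta r^{-1}.
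\]
In particular, the iteration $\bx(t+1)=\bP^T\bx(t)$ gives
$\bx(t)=\xave\one$ for all such $t$ and all $\bx(0)\in\mathbb{R}^n$.
\end{thm}
\begin{IEEEproof}
For $r\leq r_0$, combine Lemmas \ref{retime}, \ref{geometry}, \ref{exact}
and \ref{embed}, using $k\leq r^{-1}$. For $r>r_0$, use the matrix for the
subgraph $G(n,r_0)$ and enlarge the constant by the factor $\sqrt2/r_0$.
\end{IEEEproof}

\subsection{Optimality}
The factor $1+\delta$ in Theorem~\ref{main} cannot be replaced by
$1-\delta$, since the graph is then disconnected. The time bound is also
tight.

\begin{thm}
W.h.p., every linear iteration on $G(n,r)$, lifted or not, has
$\Tave(\epsilon)\geq1/(2r)$ for all $\epsilon\leq1/2$. Hence, if
$\pi nr^2\geq(1+\delta)\log n$, the optimal averaging time is
$\Theta(r^{-1})$ uniformly over $0\leq\epsilon\leq1/2$.
\end{thm}
\begin{IEEEproof}
W.h.p.\ some node $v$ is within $0.01$ of the origin, and at least $3n/4$
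nodes are farther than $0.51$ from the origin. Give $v$ the value 1 and
all other nodes the value 0. For $t<1/(2r)$ the far nodes still have
estimate 0, so the error is at least $3/4$.
\end{IEEEproof}

Away from the boundary, the grid chain of \cite{LADA} applies one rule at
every node. We next show that on a torus such chains must pay the factor
$\log(\epsilon^{-1})$.

\begin{thm}\label{invariant}
Let $\bP$ be an irreducible chain on $\mathbb{Z}_k^2\times\{1,\dots,b\}$
that is invariant under translations of $\mathbb{Z}_k^2$ and changes each
coordinate by at most 1 per step. If $k\geq4\pi3^b$ and $0<\epsilon<1/2$,
then
\[
T_{\mathrm{mix}}(\bP,\epsilon)\geq\frac{k}{4\pi3^b}\log\frac1{2\epsilon}.
\]
\end{thm}
\begin{IEEEproof}
On functions of the form $e^{2\pi\mathrm{i}x_1/k}g(l)$, the chain acts
through a $b\times b$ matrix $\bM$ with $\|\bM\|_\infty\leq1$ and
$\|\bM\one-\one\|_\infty\leq2\pi/k$. Thus
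$\|\bM^t\one-\one\|_\infty\leq2\pi t/k$. These functions have stationary
mean zero. If $\rho$ is the spectral radius of $\bM$, mixing to within
$\epsilon$ at time $t$ therefore requires $\rho^t\leq2\epsilon$. We may
assume $\rho<1$.

For the eigenvalues $\xi_1,\dots,\xi_b$ of $\bM$, let
$B_i(w)=(w-\xi_i)/(1-\bar\xi_iw)=\sum_tc_{it}w^t$. Then $|B_i(1)|=1$,
$\sum_t|c_{it}|\leq3$ and $\sum_tt|c_{it}|\leq2/(1-\rho)$. Consequently
\[
\|B_i(\bM)\|_\infty\leq3,\qquad
\|B_i(\bM)\one-B_i(1)\one\|_\infty\leq\frac{4\pi}{k(1-\rho)} .
\]
By the Cayley--Hamilton theorem, $\prod_iB_i(\bM)=0$. Replacing the
factors one at a time,
\[
1=\Bigl\|\prod_iB_i(\bM)\one-\prod_iB_i(1)\one\Bigr\|_\infty
\leq\sum_{i=1}^b3^{i-1}\frac{4\pi}{k(1-\rho)}
\leq\frac{2\pi3^b}{k(1-\rho)} .
\]
So $1-\rho\leq2\pi3^b/k\leq1/2$, and hence
$\log(1/\rho)\leq4\pi3^b/k$.
\end{IEEEproof}

\section{Related Works}
The closest work is that of Li, Zhang and Dai \cite{LADA}, whose model and
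question we adopt. Jung, Shah and Shin \cite{Jung} use pseudo-lifting to
average in time $O(D\log(\epsilon^{-1}))$, up to logarithmic factors in
$n$, on any graph of diameter $D$. Memory terms and Chebyshev polynomials
also give a square-root speedup \cite{Oreshkin,Olshevsky,Scaman}, again
with a factor $\log(\epsilon^{-1})$. Recently, Eberle and L\"orler
\cite{Eberle} proved a square-root speedup of the relaxation time for
lifted walks on abelian groups. Theorem~\ref{main} has no dependence on
$\epsilon$, and uses neither extra states nor negative weights.

Exact averaging is known in less restrictive models. With time-varying
weights, gathering and redistributing along a tree takes at most $2D$
steps; see Hendrickx \emph{et al.} \cite{Hendrickx}. Sundaram and
Hadjicostis \cite{Sundaram} recover the average from a node's past values,
in a time governed by the degree of a minimal polynomial. Apers, Ticozzi
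and Sarlette \cite{Apers} build a clock into a lifted chain and mix in
diameter time. Their chain has of order $Dn^2$ states and needs a
prescribed initialization, and its exact version is reducible. With a
single fixed matrix, Delvenne, Carli and Zampieri \cite{Delvenne} obtain
finite-time consensus by choosing the topology to be a de Bruijn graph. We
know of no earlier result of this kind for geometric random graphs. In the
terms of Xiao and Boyd \cite{Xiao}, Theorem~\ref{main} shows that their
optimal asymptotic convergence factor is zero once symmetry is dropped.

Several of our tools come from elsewhere. The mixer is a shuffling network
from \cite{Angel}, and retiming is from \cite{Leiserson}.
Lemma~\ref{path} is a discrete counterpart of the finite-time extinction
that Castro and Cox \cite{Castro} found for a string with damping
proportional to $1/x$. The decomposition (\ref{Fdef}) follows the idea of
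the Smith predictor \cite{Smith}. The use of dense and sparse tiles in
Appendix~\ref{appgeo} follows work on Hamilton cycles
\cite{Diaz,Balogh}. Theorem~\ref{invariant} adapts the idea behind
dimension-dependent resolvent estimates for contractions \cite{Davies}.

\section{Conclusion}
Above the connectivity threshold, a random wireless network can compute
the exact average in $O(r^{-1})$ steps with one value per node and fixed
nonnegative weights. This settles the order of the optimal averaging time
for every accuracy $\epsilon\leq1/2$. For a somewhat larger range, exact
averaging is achieved by an explicit distributed rule with two values per
node. We do not know whether the doubly stochastic weights of
Theorem~\ref{main} can be chosen from local information alone.

\appendices
\section{Proof of Lemma \ref{geometry}}\label{appgeo}
Choose $0<\eta\leq1/10$ with $(1-3\eta)^2(1+\delta)\geq1+\delta/2$. Put
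$\rho=(1-3\eta)r$ and $\alpha=\pi\rho^2$, so that
$n\alpha\geq(1+\delta/2)\log n$. Let $\kappa=1200$ and $r_0=1/(8\kappa)$.
We use three nested dyadic tessellations: squares of side
$1/k\in[\kappa r,2\kappa r)$, \emph{boxes} of side in $(r/6,r/3]$, and
\emph{tiles} of side in $(\eta r/2,\eta r]$.

We have $\nu\geq\kappa^2\pi^{-1}\log n$. By the Chernoff bound, a given
square violates a) with probability at most
$2e^{-\nu/30000}\leq2n^{-15}$. This proves a).

Call two tiles \emph{close} if their union has diameter at most $r$. A
tile that meets a disc of radius $\rho$ is close to any tile containing
the center of the disc. Call a tile \emph{dense} if it has at least
$\gamma nr^2$ nodes, and \emph{sparse} otherwise, where $\gamma>0$ is a
small constant.

\emph{Sparse regions are small.} If a union of tiles of area $s$ is
entirely sparse, it contains at most $4\gamma\eta^{-2}ns$ nodes. For
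$\gamma$ small enough, the Chernoff bound shows that this has probability
at most $\exp(-ns/(1+\delta/2))\leq n^{-s/\alpha}$. Consider unions of
tiles of diameter at most $15\kappa r$. There are $O(r^{-2})=o(n)$ of
them. Of these, $O(r^{-1})=o(\sqrt n)$ lie within $15\kappa r$ of the
boundary, and $O(1)$ lie within $15\kappa r$ of a corner. Thus w.h.p.\
such a union contains a dense tile whenever its area is at least $\alpha$,
$\alpha/2$ or $\alpha/4$, respectively. Assume this from now on.

\emph{Small sets have dense neighbors.} Let $X$ be a nonempty union of
tiles of diameter at most $\kappa r$. We claim that some dense tile
outside $X$ is close to a tile of $X$. Take the open half-disc of radius
$\rho$ to the left of a leftmost point of $X$, and the one to the right of
a rightmost point. They are disjoint from $X$ and from each other.
\begin{itemize}
\item If $X$ is at distance at least $r$ from the boundary, both lie in
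$[0,1]^2$, and their total area is $\alpha$.
\item If $X$ is within $r$ of exactly one side, by symmetry the bottom,
their upper halves lie in $[0,1]^2$ and have total area $\alpha/2$.
\item If $X$ is within $r$ of two sides, by symmetry the bottom and the
left, the upper half of the right half-disc lies in $[0,1]^2$ and has area
$\alpha/4$.
\end{itemize}
In each case a tile meeting this region is dense, which proves the claim.
It follows that every tile is close to a dense tile. Also, in the graph of
dense tiles joined by closeness, every component has Euclidean diameter
greater than $\kappa r$.

\emph{Dense tiles are locally connected.} Fix a square $x$. Its
\emph{window} is the $5\times5$ array of squares centered at $x$,
intersected with $[0,1]^2$; it has diameter less than $15\kappa r$. Since
$114r^2/36>\alpha$, at most 113 boxes in the window have no dense tile.
Call a row or column of boxes of the window \emph{good} if it contains
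none of these. Good rows and good columns exist, and tiles in equal or
side-adjacent boxes are close. So the dense tiles in good rows and columns
are all connected within the window.

Take a dense tile in the $3\times3$ array of squares centered at $x$. Its
component contains a tile whose center is more than $\kappa r/3$ from its
own. Follow a path towards that tile, and stop when this distance is first
exceeded. The path stays in the window. Its steps have length at most $r$,
and its horizontal or vertical extent exceeds $280r$. It therefore meets
at least 140 columns or 140 rows of boxes, one of which is good. Hence any
two dense tiles in the $3\times3$ array are joined inside the window. The
joining path has bounded length, since the window has a bounded number of
tiles.

\emph{Clusters.} Attach each sparse tile to a close dense tile. A dense
tile receives a bounded number $m$ of attachments; split its nodes into
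$m+1$ nearly equal parts. One part is its \emph{central} cluster. Each
other part, together with the nodes of one attached tile, is also a
cluster. All clusters are cliques of size $\Omega(nr^2)=\Omega(\nu)$,
which gives b).

Every cluster is linked to the central cluster of its dense tile, and
central clusters of close dense tiles are linked. Each square $x$ has more
than 113 boxes, so it contains a dense tile; let $C_x$ be the central
cluster of one. The tour of $x$ must visit a bounded number of clusters,
and their dense tiles lie in the $3\times3$ array around $x$. So there is
a tour of bounded length that uses only clusters whose dense tiles lie in
the window. Each cluster is then in at most 25 tours. Taking $L$ large
enough gives c). \hfill$\blacksquare$

\section{Proof of Lemma \ref{embed}}\label{appembed}
Let $\Lambda\geq15L$ be a power of two, to be chosen large in terms of
$L$. Below, implied constants depend on $L$ but not on $\Lambda$, and
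$\nu$ is large in terms of both. Set
\[
2^J=\Lambda k/2,\qquad\text{so that}\qquad\mu_J=4\nu/\Lambda^2,\qquad
\text{and}\qquad\mu=4\lfloor\mu_J/(4\Lambda)\rfloor .
\]
These parameters are admissible, and $\ell_J=O(k\Lambda\log\Lambda)$ by
(\ref{ell}).

\emph{Step 1: Placing the gates.} Index the squares by
$\{0,\dots,k-1\}^2$. Let $K_j=\max\{1,2^j/\Lambda\}$ and
$m_j=2\lceil\Lambda\mu_j\rceil$. Place gate $(a,b)$ of mixer $j$ in the
square
\[
\bigl(K_j+\lfloor a/m_j\rfloor,\ K_j+\lfloor b/m_j\rfloor\bigr)
\in[K_j,2K_j)^2 .
\]
As $m_j$ is even, outputs $2l-1$ and $2l$ leave from the same square.
Place splitter $l$ there too. A gate of level $j$ in square $(x_1,x_2)$
receives
\[
h=L(x_2-x_1)+16LK_j=O(k).
\]
All levels with $K_j=1$ occupy the square $(1,1)$, and the other levels
occupy disjoint blocks. So $h$ depends only on the square, and a lane with
both ends in one square keeps its delay.

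Loop, up and down lanes are called \emph{outer} lanes. An outer lane
starts in a square of the form $(K_j,K_j+i)$, and ends in a square of this
form or its transpose. The larger coordinate is the \emph{label} of that
end. \emph{Cross} $g$ is the union of row $g$ and column $g$ of squares.
Every square lies on at most two crosses.

Call an outer lane \emph{heavy} if it has an end at level $J$, and
\emph{light} otherwise. Level $j$ has $O(m_j)$ outer lane ends per label,
and the levels with $K_j=1$ have $O(\Lambda\mu)$ in total. Therefore
\begin{equation}\label{counts}
\text{each label is used by $O(\nu/\Lambda)$ heavy lanes and
$O(\nu/\Lambda^2)$ light lanes.}
\end{equation}

\emph{Step 2: The retimed delays suffice.} A \emph{route} is a sequence of
side-adjacent squares. We show that each lane whose ends lie in different
squares has a route between them of $p$ steps, where its retimed delay $d$
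satisfies $d\geq Lp$. For an outer lane, the route lies on the crosses of
its two labels.

For a lane inside a mixer, $x_1$ does not increase and $x_2$ does not
decrease. So $d=Lp$ with $p\in\{1,2\}$.

Consider a loop lane of splitter $l$ at level $j$, with original delay
$t$. By the numbering, at least $l$ loop lanes have delay at most $t$.
Their profiles have degree at most $t+1$, and the coefficients of
$F_j+e_j$ are at most $\mu_j$. Hence $l\leq(t+2)\mu_j$. The lane starts in
$(K_j,K_j+i)$, where $i=\lfloor(2l-2)/m_j\rfloor\leq(t+2)/\Lambda$. It
enters an input numbered at most $2l$, so it ends in $(K_j+i',K_j)$ with
$i'\leq i$. If $i=0$, the two squares coincide. Otherwise follow the
starting row and then the final column. Then $p=i+i'\leq2i$, and
\[
d=t-L(i+i')\geq(\Lambda-2-2L)i\geq Lp .
\]

An up or down lane between levels $j-1$ and $j$ stays in $(1,1)$ if
$K_j=1$. Otherwise $K_{j-1}=K_j/2$, and it has a route of at most three
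segments along its two crosses, with $p\leq6K_j$. An up lane has
$d\geq8LK_j-2LK_j$. A down lane has
$d\geq\ell_j-9LK_j\geq(\Lambda-9L)K_j$. In both cases $d\geq6LK_j$.

In particular the retiming is valid, and lanes of delay 0 stay within one
square.

\emph{Step 3: Assigning clusters.} To a lane of delay $d\geq1$ from square
$x$ to square $x'$ we shall assign a walk of $d$ clusters from $C_x$ to
$C_{x'}$, one term for each register. By Lemma~\ref{geometry} c), a route
of $p\geq1$ steps gives a walk of at most $Lp$ terms, made of pieces of
the tours of its squares. Any term of a walk may be repeated. We charge
each term to the square whose tour supplies it. Call a heavy lane
\emph{long} if $d>20Lk$.

Lanes inside mixers use the routes of Step 2, and the internal register of
a splitter in square $x$ is assigned to $C_x$. At most $O(m_j)$ lanes of
mixer $j$ leave a given square, and each has delay at most $2L$. These
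registers together charge $O(\nu/\Lambda)$ to each square.

For an outer lane that is not long, take its route from Step 2, with $p=0$
if its ends lie in one square. Prepend an out-and-back excursion along its
starting row, to distance $\min\{\lfloor(d-Lp)/(2L)\rfloor,\,k/2\}$. There
is room for this in at least one direction. The new route visits each
square $O(1)$ times. Its length $p'$ satisfies $Lp'\leq d$, and either
$d<L(p'+2)$ or $p'\geq k$. Form its walk, and bring the number of terms up
to $d$ by repeating the clusters $C_x$ along the route as evenly as
possible. The lane charges $O(1+d/k)$ to each square on its two crosses,
and nothing elsewhere. This is $O(1)$ for a heavy lane. It is $O(\Lambda)$
for a light lane, whose delay is $O(\Lambda k)$. By (\ref{counts}), the
total charge is $O(\nu/\Lambda)$ per square.

Sort the long lanes by delay, and deal them cyclically into groups
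$0,\dots,k-1$. Each group has $O(\nu/\Lambda)$ lanes. The total delays of
two groups differ by at most the largest delay, which is
$O(k\Lambda\log\Lambda)$. Route a lane of group $g$ along its starting
cross to cross $g$, then through every square of cross $g$, and then along
its final cross to its end. This takes at most $9k$ steps and visits each
square $O(1)$ times. Form the walk, and insert the full tour of each
square visited. The result has at most $20Lk<d$ terms, and visits every
cluster with a node in cross $g$. Leave the other registers of the lane
\emph{pending}. Again the total charge is $O(\nu/\Lambda)$ per square.

Each cluster is in at most $L$ tours, so it has received $O(\nu/\Lambda)$
registers. Choose $\Lambda$ so large that this is at most $\nu/(100L)$,
and that the $O(k\nu/\Lambda)$ registers assigned within each group number
at most $k\nu/100$. By Lemma~\ref{geometry} b), the assigned registers can
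be given distinct nodes of their clusters.

\emph{Step 4: Absorbing the remaining nodes.} At most $L$ clusters meet
any square, so each square has between $0.98\nu$ and $1.01\nu$ unused
nodes. The circuit has exactly $n$ registers, so there are as many pending
registers as unused nodes. The numbers of pending registers in two groups
differ by at most $0.02k\nu$ when $\nu$ is large. Each group therefore has
between $0.96k\nu$ and $1.03k\nu$ of them.

Join each pending register of group $g$ to every unused node in cross $g$.
It suffices to check Hall's condition for a union of $\sigma k$ whole
groups. Their crosses cover $(2\sigma-\sigma^2)k^2$ squares. If
$\sigma\leq1/2$, these squares contain at least
\[
0.98(2\sigma-\sigma^2)n\geq1.03\sigma n
\]
unused nodes, which is enough. If $\sigma>1/2$, the uncovered squares
contain at most
\[
1.01(1-\sigma)^2n\leq0.96(1-\sigma)n
\]
unused nodes. This is at most the number of pending registers in the other
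groups, and the condition follows by taking complements.

Hence there is a perfect matching. The node matched to a pending register
lies in a cluster that is already on the walk of its lane. Insert the
register there, as a repetition of that term. This completes the bijection
between registers and nodes.

Consecutive registers of a lane now lie in equal or linked clusters. Any
other transition passes only through gates and lanes of delay 0, all in
one square $x$, so both of its registers lie in $C_x$. The chain is
therefore $G$-conformant. Since $\Lambda$ depends only on $L$, we have
$\ell_J+\max|h|=O(k)$. \hfill$\blacksquare$

\end{document}
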